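\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{Minimizing biharmonic maps in prescribed homotopy classes\\ on four-dimensional domains and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

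\begin{document}
\maketitle

\begin{abstract}
We determine which relative homotopy classes of maps from a smooth bounded domain in $\R^4$ to a sphere contain a minimizer of $\int|\Delta u|^2$. If the Dirichlet data are not constant, all of them do. In particular, the Dirichlet problem for biharmonic maps into $\Sp^4$ has infinitely many solutions for all nonconstant data.

We also show that, on a compact oriented four-manifold whose scalar curvature is positive at one point, every homotopy class contains a minimizer, whatever the boundary data, if any.

Both results hold for simply connected isotropy irreducible targets. The proofs use the symmetries of a bubble to reinsert it at a cost that is strictly smaller than its energy.
\end{abstract}

\section{Introduction}

A basic problem in geometric analysis is to represent a homotopy class of maps by a minimizer of a natural energy. For the Dirichlet integral on a compact surface this can be done when the target has trivial second homotopy group \cite{le,sau}. Otherwise a minimizing sequence may leave its class by splitting off spheres, and the answer is delicate even for maps into $\Sp^2$. There is no harmonic map of degree one from a torus to $\Sp^2$ \cite{ew}. On the disk, nonconstant boundary data admit minimizers in at least two classes, by the theorem of Brezis and Coron \cite{bc} and Jost \cite{j}, but in general not in all of them. The classes that contain one were identified by Kuwert \cite{k}.

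In dimension four the corresponding scale invariant functional is the extrinsic bienergy
$$E(u):=\int_M|\Delta u|^2,\qquad u:M\to N\subset\R^L .$$
Here $(M,g)$ is a compact connected oriented Riemannian four-manifold, with or without boundary, and $N$ is a closed submanifold of $\R^L$. Given $\gamma\in C^\infty(M,N)$, the critical points of $E$ with the boundary data of $\gamma$ are the solutions of
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta^2u\perp T_uN &\text{in }M,\\
u=\gamma,\quad \nabla u=\nabla\gamma &\text{on }\partial M.
\end{cases}
\end{equation}
They are called (extrinsic) biharmonic maps. When $M$ is closed and $\pi_4(N)=0$, each homotopy class contains a minimizer; see Wang \cite{w2} and He, Jiang and Lin \cite{hjl}. This hypothesis rules out the targets $\Sp^2$, $\Sp^3$ and $\Sp^4$. For maps from the unit ball to $\Sp^4$, Angelsberg \cite{an} proved that certain boundary data admit minimizers in two different classes. This leads to the question
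\begin{center}
\emph{which homotopy classes contain a minimizer of $E$ when $\pi_4(N)\neq0$?}
\end{center}
We answer it for all smooth bounded domains in $\R^4$, and for all manifolds whose scalar curvature is positive somewhere, under the following standing assumptions on the target:
\begin{itemize}
\item[$(N_1)$] $N$ is a simply connected orbit, of positive dimension, of a compact connected subgroup $G$ of $SO(L)$.
\item[$(N_2)$] The isotropy group $G_p$ of a point $p\in N$ acts irreducibly on $T_pN$.
\end{itemize}
Examples are the spheres $\Sp^k$ with $k\geq2$, the complex and quaternionic Grassmannians regarded as sets of orthogonal projections, and the matrix groups $SU(k)$ and $Sp(k)$.

Let $\cH_\gamma$ be the set of homotopy classes, relative to $\partial M$, of continuous maps $M\to N$ that agree with $\gamma$ on $\partial M$. Every map $u$ in
$$X_\gamma:=\{u\in W^{2,2}(M,\R^L):u\in N\text{ a.e., } u-\gamma\in W_0^{2,2}(M,\R^L)\}$$
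has a class $[u]\in\cH_\gamma$; see Definition \ref{def:class}. If $\partial M=\emptyset$, then $\gamma$ plays no role. For $a\in\cH_\gamma$ we set
$$c(a):=\inf\{E(u):u\in X_\gamma,\ [u]=a\},$$
and we write $a+\beta$ for the class obtained from $a$ by attaching a sphere of class $\beta\in\pi_4(N)$ at an interior point. We say that the data are \textbf{constant} if $X_\gamma$ contains a constant map $p$, that is, if $\gamma=p$ and $\nabla\gamma=0$ on $\partial M$. In that case the classes $[p]+\beta$ are called \textbf{spherical}. If the data are not constant, no class is spherical.

For Euclidean domains the answer is as follows.

\begin{theorem}\label{thm:domain}
Let $M=\overline\Omega$, where $\Omega$ is a smooth bounded domain in $\R^4$.
\begin{itemize}
\item[$(i)$] If the data are not constant, then $c(a)$ is attained for every $a\in\cH_\gamma$. In particular, if $N=\Sp^4$, problem \eqref{eq:problem} has infinitely many solutions, at least one of each relative degree.
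\item[$(ii)$] If $\gamma\equiv p$, then $c(a)$ is attained if and only if either $a=[p]$ or $a$ is not spherical.
\end{itemize}
\end{theorem}

These minimizers are smooth up to the boundary by \cite{lw}. The existence statements are special cases of the next theorem, which also shows that the obstruction in $(ii)$ disappears in the presence of a single point of positive scalar curvature.

\begin{theorem}\label{thm:main}
Let $a\in\cH_\gamma$, and assume that one of the following conditions holds:
\begin{itemize}
\item[$(A_1)$] $a$ is not spherical,
\item[$(A_2)$] $\Scal_g(x)>0$ for some $x\in M$.
\end{itemize}
Then every minimizing sequence for $c(a)$ has a subsequence that converges strongly in $W^{2,2}$. Its limit minimizes $E$ in the class $a$, and it is smooth and biharmonic in the interior of $M$.
\end{theorem}

\begin{corollary}\label{cor:closed}
If $M$ is closed and its scalar curvature is positive at some point, then every continuous map $M\to\Sp^k$, $k\geq2$, is homotopic to a smooth biharmonic map that minimizes $E$ in its homotopy class. In particular, there are minimizing biharmonic maps $M\to\Sp^4$ of every degree.
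\end{corollary}

The corollary applies, for instance, to every closed connected hypersurface of $\R^5$. For $N=\Sp^2$ or $\Sp^3$ one has $\pi_4(N)=\mathbb{Z}_2$, so $(A_1)$ leaves out at most one nontrivial class, for any metric on $M$.

To our knowledge, \cite{an,hjl,w2} are the closest earlier results. The bubbling of minimizing sequences for higher order energies was described by Gastel and Nerf \cite{gn}, following work of Duzaar and Kuwert \cite{dk}. Such a description does not by itself say whether a given class contains a minimizer. Symmetric biharmonic maps were studied by Gastel and Zorn \cite{gz} and by Cooper \cite{co}. Cooper showed that some classes of $O(4)$-equivariant maps from the ball to $\Sp^4$ contain no equivariant solution of \eqref{eq:problem}.

The proof of Theorem \ref{thm:main} runs as follows. If a minimizing sequence leaves its class, we obtain a biharmonic weak limit $u$ and a nonconstant biharmonic bubble $v$. We put $v$ back into $u$, at scale $\eps$ and at a point of our choice. The resulting energy is the sum of the two energies minus $16\pi^2\eps\langle A,B\rangle$, up to smaller terms, where $A$ is the differential of $u$ at that point and $B$ is the differential of $v$ at infinity. If $u$ is not constant, a rotation of the bubble makes $\langle A,B\rangle$ positive. If $u$ is constant, the average over all rotations produces a gain proportional to $\Scal_g\,\eps^2|\log\eps|$. In neither case do we need to know the bubble. Lowering the energy by inserting a bubble is the device of \cite{bc,j}, and choosing a favorable relative orientation goes back to Taubes \cite{t}. The role of the curvature is similar to the one it has in Aubin's work on the Yamabe problem \cite{au}.

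\begin{questions}
Apart from Euclidean domains, our results do not decide the case of spherical classes when $\Scal_g\leq0$ everywhere.
\begin{enumerate}
\item[$(1)$] Which flat tori admit a minimizer of degree one into $\Sp^4$?
\item[$(2)$] On an arbitrary closed four-manifold, is there a minimizer into $\Sp^4$ of every sufficiently large degree?
\end{enumerate}
\end{questions}

Section \ref{sec:setting} contains the variational framework. In Section \ref{sec:sequences} we analyze minimizing sequences, and in Section \ref{sec:gluing} we compute the cost of inserting a bubble. Theorems \ref{thm:domain} and \ref{thm:main} are proved in Section \ref{sec:proofs}.

\section{The variational setting}\label{sec:setting}

Fix $\delta>0$ and a map $\Pi\in C_c^\infty(\R^L,\R^L)$ that coincides with the nearest point projection onto $N$ in the $2\delta$-neighborhood of $N$. For $q\in N$, the differential $D\Pi(q)$ is the orthogonal projection onto $T_qN$. We shall use the elementary inequality
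\begin{equation}\label{eq:normal}
|\nu\cdot(q'-q)|\leq C|\nu|\,|q'-q|^2\qquad\text{for }q,q'\in N\text{ and }\nu\perp T_qN.
\end{equation}
The Euclidean Laplacian is denoted by $\Delta_0$.

\subsection{Homotopy classes of Sobolev maps}

We follow \cite{su,bn}. If $M$ is closed, set $\hM=M'=M$ and $K=\emptyset$. Otherwise let $\hM$ be the double of $M$, and extend $g$ and $\gamma$ smoothly to $\hM$, keeping the values of $\gamma$ in $N$. This is possible because $\hM$ retracts onto $M$. Let $K$ be the complement of the union of $M$ with an open exterior collar, and let $M'\subset\hM\smallsetminus K$ be a compact neighborhood of $M$. For a Euclidean domain we take the collar in $\R^4$, and we extend a constant $\gamma$ as a constant.

Then $\cH_\gamma$ is the set of homotopy classes, relative to $K$, of maps $\hM\to N$ that equal $\gamma$ on $K$. Since $\hM\smallsetminus K$ is connected and oriented and $N$ is simply connected, $(a,\beta)\mapsto a+\beta$ is a well defined action of $\pi_4(N)$, independent of the point of attachment.

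Extending by $\gamma$, we regard $X_\gamma$ as a subset of
$$Y:=\{u\in W^{2,2}(\hM,N):u=\gamma\text{ outside }M'\}.$$
Sublevel sets of $E$ in $X_\gamma$ are bounded in $W^{2,2}(\hM)$. Let $\varrho$ be a radial mollifier supported in the unit ball of $\R^4$. For $u\in Y$ put
$$u_t(x):=\gamma(x)+\int_{T_x\hM}\varrho(y)\,(u-\gamma)(\exp_x(ty))\,dy .$$
For small $t$ this map is smooth and equals $\gamma$ on $K$. The Poincar\'e inequality gives
$$\dist(u_t(x),N)\leq C\|\nabla u\|_{L^4(B_t(x))}+Ct,$$
and clearly $|u_t-u'_t|\leq Ct^{-4}\|u-u'\|_{L^1}$. We fix small constants $\eps_0,t_0>0$ and call $t\in(0,t_0]$ \emph{admissible} for $u$ if
$$\|\nabla u\|_{L^4(B_t(x))}\leq\eps_0\qquad\text{for all }x\in\hM.$$
The constants are chosen so that this implies $\dist(u_s,N)\leq\delta/2$ for all $s\leq t$, and so that $\|u-u'\|_{L^1}\leq\eps_0t^4$ implies $|u_t-u_t'|\leq\delta/2$. As $W^{2,2}\subset W^{1,4}$, every small $t$ is admissible.

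\begin{definition}\label{def:class}
The \textbf{class} $[u]\in\cH_\gamma$ of $u\in Y$ is the class of $\Pi(u_t)$, for any admissible $t$.
\end{definition}

For continuous maps this is the usual homotopy class.

\begin{lemma}\label{lem:class}
\begin{itemize}
\item[$(i)$] If $t$ is admissible for $u$ and for $u'$, and $\|u-u'\|_{L^1}\leq\eps_0t^4$, then $[u]=[u']$. In particular, $u\mapsto[u]$ is locally constant on $Y$.
\item[$(ii)$] Each $u\in X_\gamma$ is a strong $W^{2,2}$-limit of smooth maps in $Y$ of class $[u]$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i):$ Apply $\Pi$ to the linear homotopy from $u_t$ to $u'_t$.

$(ii):$ For small $t$ we have $\Pi(u_t)\in Y$. Since $u_t\to u$ in $W^{2,2}\cap W^{1,4}$, the chain rule and dominated convergence give $\Pi(u_t)\to\Pi(u)=u$ in $W^{2,2}$.
\end{proof}

\subsection{The limit problem}

We identify $\Sp^4$ with $\R^4\cup\{\infty\}$ by stereographic projection. The Paneitz operator $P=\Delta_{\Sp^4}^2-2\Delta_{\Sp^4}$ satisfies $\Delta_0^2v=16(1+|y|^2)^{-4}Pv$. Hence, for $v\in W^{2,2}(\Sp^4,N)$,
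$$\cE(v):=\int_{\R^4}|\Delta_0v|^2=\int_{\Sp^4}\big(|\Delta v|^2+2|\nabla v|^2\big).$$
This energy is invariant under $G$ and under M\"obius transformations. The elements of $G$ and the orientation preserving M\"obius transformations also preserve the class $[v]\in\pi_4(N)$. Set
$$m(\beta):=\inf\{\cE(v):[v]=\beta\}.$$
By Lemma \ref{lem:class} it suffices to take this infimum over smooth maps.

Let $v\in C^\infty(\Sp^4,N)$ and $p:=v(\infty)$. We call the differential $B:\R^4\to T_pN$ of $y\mapsto v(y/|y|^2)$ at the origin the \emph{differential of $v$ at infinity}. Then
\begin{equation}\label{eq:tail}
D^j\Big(v-p-\frac{By}{|y|^2}\Big)=O(|y|^{-2-j})\quad\text{and}\quad\Delta_0^2v=O(|y|^{-8})\qquad\text{as }|y|\to\infty.
\end{equation}
For linear maps $A,B:\R^4\to\R^L$ we write $\langle A,B\rangle:=\operatorname{tr}(A^TB)$ and $|B|^2:=\langle B,B\rangle$. Note that
$$\int_{\Sp^3}A\theta\cdot B\theta\,d\theta=\frac{\pi^2}{2}\langle A,B\rangle\qquad\text{and}\qquad\Delta_0\frac{By}{|y|^2}=-\frac{4By}{|y|^4}.$$
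So Green's formula on large balls gives
\begin{equation}\label{eq:moment}
\int_{\R^4}\Delta_0^2v\cdot Ay\,dy=(12+4)\int_{\Sp^3}A\theta\cdot B\theta\,d\theta=8\pi^2\langle A,B\rangle.
\end{equation}

\subsection{The action of the group $G$}

Let $\mathfrak g\subset\mathfrak{so}(L)$ be the Lie algebra of $G$ and let $Z_1,\ldots,Z_d$ be a basis of it. The vectors $Z_jq$ span $T_qN$. Therefore there are smooth maps $W_j:N\to\R^L$ such that $D\Pi(q)z=\sum_j(z\cdot Z_jq)W_j(q)$ for all $z\in\R^L$.

The regularity of biharmonic maps in dimension four is known \cite{cwy,w1}. As we need it for curved metrics, we include a short proof for our targets. It rests on Noether's conservation laws, as in H\'elein's work on harmonic maps \cite{h}.

\begin{lemma}\label{lem:regularity}
Let $U$ be an open subset of a Riemannian four-manifold, and let $u\in W^{2,2}_{\mathrm{loc}}(U,N)$ satisfy
\begin{equation}\label{eq:noether}
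\int\Delta u\cdot\Delta(\xi u)=0\qquad\text{for all }\xi\in C_c^\infty(U,\mathfrak g).
\end{equation}
Then $u$ is smooth and $\Delta^2u\perp T_uN$. If, in addition, $U$ is connected and $u$ is constant on a nonempty open set, then $u$ is constant.
\end{lemma}

\begin{proof}
Set $f_j:=\Delta u\cdot Z_ju\in L^2_{\mathrm{loc}}$. Differentiating $u=\Pi(u)$, and taking $\xi=\varphi Z_j$ in \eqref{eq:noether}, we get
\begin{equation}\label{eq:system}
\Delta u=\sum_jf_jW_j(u)+D^2\Pi(u)[\nabla u,\nabla u],\qquad \Delta f_j=2\dv(\Delta u\cdot Z_j\nabla u),
\end{equation}
where we used that $\Delta u\cdot Z_j\Delta u=0$. Let $\mathcal B\Subset U$ be a small geodesic ball, $\cG$ be the inverse of its Dirichlet Laplacian, $\eta\in C_c^\infty(\mathcal B)$ and $F:=\Delta(\eta u)\in L^2$. As $\nabla u\in L^4$, we have $F-\eta\Delta u\in L^4$. The second equation in \eqref{eq:system} yields
$$\Delta(\eta f_j)=2\dv(F\cdot Z_j\nabla u)+\dv l_1+l_2\qquad\text{with }l_1\in L^2,\ l_2\in L^{4/3}.$$
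Note that $\cG(\dv l_1+l_2)\in L^4$. So the first equation in \eqref{eq:system} gives $F=TF+l$, where $l\in L^4$ and
$$TF:=2\sum_jW_j(u)\,\cG\dv(F\cdot Z_j\nabla u)+D^2\Pi(u)[\nabla u,\nabla\cG F].$$
For $q=2,3$, the operators $\cG\dv:L^{4q/(4+q)}\to L^q$ and $\nabla\cG:L^q\to L^{4q/(4-q)}$ are bounded, uniformly in the radius of $\mathcal B$. Hence $T$ has norm at most $C\|\nabla u\|_{L^4(\mathcal B)}<1$ on both $L^2(\mathcal B)$ and $L^3(\mathcal B)$, provided the ball is small. It follows that $F=\sum_{i\geq0}T^il\in L^3$.

Thus, locally, $u\in W^{2,3}\subset W^{1,12}$. Now \eqref{eq:system} gives $f_j\in W^{1,12/5}\subset L^6$, and then $u\in W^{2,6}\subset C^1$. Inductively, $u\in W^{k,6}$ implies $f_j\in W^{k-1,6}$ and $u\in W^{k+1,6}$. So $u$ is smooth, and \eqref{eq:noether} says that $\Delta^2u\cdot Z_ju=0$ for all $j$.

Finally, $\Delta f_j=2\nabla\Delta u\cdot Z_j\nabla u$. Therefore, for any $p\in N$, the map $\Phi:=(u-p,f_1,\ldots,f_d)$ satisfies $|\Delta\Phi|\leq C(|\Phi|+|\nabla\Phi|)$ locally. The last statement follows from Aronszajn's unique continuation theorem \cite{ar}.
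\end{proof}

\section{The behavior of minimizing sequences}\label{sec:sequences}

Lemma \ref{lem:limit} and Proposition \ref{prop:splitting} below are stated for $(M,E)$. They hold for $(\Sp^4,\cE)$ as well, with $m$ in place of $c$ and the same proofs, because the additional term $2\int|\nabla v|^2$ is weakly continuous. In that case Lemma \ref{lem:regularity} is applied in two stereographic charts with the flat metric.

\begin{lemma}\label{lem:limit}
Let $u_k\in X_\gamma$ satisfy $E(u_k)-c([u_k])\to0$ and $u_k\rightharpoonup u$ weakly in $W^{2,2}$. Then $u\in X_\gamma$, and $u$ is smooth and biharmonic in the interior of $M$.
\end{lemma}

\begin{proof}
The set $X_\gamma$ is weakly closed, and $z_k:=u_k-u\to0$ strongly in $W^{1,2}$. Let $\xi$ be a smooth $\mathfrak g$-valued function with compact support in the interior of $M$, and let $s\in\R$. By Lemma \ref{lem:class}, $[e^{s\xi}u_k]=[u_k]$. As $e^{s\xi}$ is orthogonal and $\Delta(e^{s\xi}z_k)-e^{s\xi}\Delta z_k\to0$ in $L^2$,
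$$E(e^{s\xi}u)-E(u)=\lim_{k\to\infty}\big(E(e^{s\xi}u_k)-E(u_k)\big)\geq0.$$
Differentiating at $s=0$ we obtain \eqref{eq:noether}.
\end{proof}

To cut a map along a sphere we use the opening technique of Brezis and Li \cite{bl}; see also \cite{bpv}. Set $\cA_s:=\{y\in\R^4:e^{-s}<|y|<e^s\}$.

\begin{lemma}\label{lem:opening}
There are $\eps_1,C>0$ with the following property. Let $p\in N$ and $u\in C^\infty(\cA_4,N)$ satisfy $\eps:=\|u-p\|_{W^{2,2}(\cA_4)}\leq\eps_1$. Then $u$ is homotopic, relative to $\cA_4\smallsetminus\cA_3$, to a smooth map $\widetilde u$ such that $\widetilde u=p$ in $\cA_{1/2}$ and $\|\widetilde u-u\|_{W^{2,2}(\cA_4)}\leq C\eps$.
\end{lemma}

\begin{proof}
Write $y=e^t\theta$ with $(t,\theta)\in(-4,4)\times\Sp^3$. Choose $\psi\in C^\infty(\R)$ with $\psi=0$ on $[-1,1]$, $\psi'>0$ elsewhere, and $\psi(t)=t$ for $|t|\geq3$. Choose $\vartheta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. If $s_0>0$ is small and $|s|\leq s_0$, then $\psi_s:=\psi+s\vartheta$ is nondecreasing, maps $(-4,4)$ onto itself, and satisfies $\psi_s'\geq C^{-1}$ for $|t|\geq2$. For every measurable $h\geq0$,
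$$\int_{-s_0}^{s_0}\int_{-4}^4h(\psi_s(t))\,dt\,ds\leq C\int_{-4}^4h(t)\,dt .$$
To see this, integrate first in $s$ where $|t|\leq2$, and change variables in $t$ where $|t|\geq2$.

By the chain rule, there is then an $s$ such that $u^s(t,\theta):=u(\psi_s(t),\theta)$ satisfies $\|u^s-p\|_{W^{2,2}}\leq C\eps$. For $|t|\leq1$ this map equals $u(s,\theta)$. Hence $\|u(s,\cdot)-p\|_{W^{2,2}(\Sp^3)}\leq C\eps$, and this norm controls the norms in $C^0(\Sp^3)$ and $W^{1,4}(\Sp^3)$. Let $\sigma:[-1,1]\to[0,1]$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ near $\pm1$. Define
$$\widetilde u:=\Pi\big(p+\sigma(t)(u(s,\theta)-p)\big)\quad\text{if }|t|\leq1,\qquad \widetilde u:=u^s\quad\text{otherwise}.$$
If $\eps_1$ is small, $\widetilde u$ takes values in $N$, and the estimate follows from the chain rule. The homotopy is obtained by deforming $\sigma$ linearly to $1$, and then $\psi_s$ linearly to the identity.
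\end{proof}

The next proposition says that the energy lost in a weak limit pays for the change of class. It is a version of the decompositions in \cite{dk,gn}.

\begin{proposition}\label{prop:splitting}
Let $u_k\in X_\gamma$ and $u_k\rightharpoonup u$ weakly in $W^{2,2}$. Then, along a subsequence, there are $\beta_k\in\pi_4(N)$ such that
$$[u_k]=[u]+\beta_k\qquad\text{and}\qquad\limsup_{k\to\infty}m(\beta_k)\leq\lim_{k\to\infty}E(u_k)-E(u).$$
\end{proposition}

\begin{proof}
Set $z_k:=u_k-u$. Along a subsequence, $|\Delta z_k|^2$ converges weakly to a measure $\mu$ supported in $M$, with total mass $\lim E(u_k)-E(u)$. By Lemma \ref{lem:class} we may replace the $u_k$ by smooth maps in $Y$ without changing their classes, $u$ or $\mu$. Since $z_k\to0$ in $W^{1,2}$, every $\chi\in C^\infty(\hM)$ satisfies
\begin{equation}\label{eq:defect}
\lim_{k\to\infty}\int_{\hM}|\Delta(\chi z_k)|^2=\int\chi^2d\mu,\qquad\limsup_{k\to\infty}\|\nabla(\chi z_k)\|_{L^4}^2\leq C_0\int\chi^2d\mu,
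\end{equation}
where $C_0$ depends only on $\hM$.

Fix $\eta>0$ with $C_0\eta<\eps_0^2/9$, and let $S=\{x_1,\ldots,x_J\}$ be the possibly empty set of atoms of $\mu$ of mass at least $\eta$. By compactness there are finitely many smooth functions $0\leq\varphi_l\leq1$ and a number $t\in(0,t_0]$ such that each ball $B_t(x)$ is contained in some set $\{\varphi_l=1\}$, and
\begin{equation}\label{eq:scale}
\int_{\hM\smallsetminus S}\varphi_l^2\,d\mu<\eta\quad\text{for all }l,\qquad\|\nabla u\|_{L^4(B_t(x))}\leq\frac{\eps_0}{3}\quad\text{for all }x.
\end{equation}

Let $r>0$ be small. In this proof $o(1)$ denotes a quantity that tends to $0$ when we first take the upper limit as $k\to\infty$ and then let $r\to0$. Near $x_i$ we use positively oriented coordinates $x=\exp_{x_i}(ry)$. For functions supported in $\{|y|\leq e^5\}$, the norm $\|\Delta_0f\|_{L^2(dy)}$ is equivalent to the $W^{2,2}(dy)$-norm, and
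\begin{equation}\label{eq:flat}
\|\Delta_0f\|_{L^2(dy)}=(1+O(r))\|\Delta f\|_{L^2(\hM)}.
\end{equation}
The scale invariance of $\int|D^2u|^2$ and $\int|Du|^4$, together with the Poincar\'e inequality, gives points $p_i=p_i(r)\in N$ such that $\|u-p_i\|_{W^{2,2}(\{|y|<e^4\})}=o(1)$. We also have $\|z_k\|_{W^{2,2}(\cA_4)}=o(1)$. This follows from \eqref{eq:defect} and \eqref{eq:flat}, with a cutoff supported in $\cA_5$, because $\mu(B_{e^5r}(x_i)\smallsetminus\{x_i\})\to0$.

So, for small $r$ and large $k$, we may apply Lemma \ref{lem:opening} around each $x_i$. We obtain a map $\widetilde u_k$ of class $[u_k]$ that equals $p_i$ on the $i$-th copy of $\cA_{1/2}$, and $\widetilde u_k-u_k=o(1)$ in $W^{2,2}(dy)$. Let $0\leq\chi_i\leq1$ be a fixed smooth function of $y$, equal to $1$ for $|y|\leq e^{-1/2}$ and to $0$ for $|y|\geq e^{1/2}$. Define
$$b_{i,k}:=p_i+\chi_i(\widetilde u_k-p_i)\quad\text{on }\R^4,\qquad w_k:=\widetilde u_k-\sum_i\chi_i(\widetilde u_k-p_i)\quad\text{on }\hM.$$
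These maps are smooth and take values in $N$, and
$$[u_k]=[w_k]+\beta_k,\qquad\text{where }\beta_k:=\sum_i[b_{i,k}].$$

Since $b_{i,k}-p_i=\chi_iz_k+o(1)$ in $W^{2,2}(dy)$, equations \eqref{eq:defect} and \eqref{eq:flat} give $\cE(b_{i,k})\leq\int\chi_i^2d\mu+o(1)$. Each $b_{i,k}$ is constant outside a ball. Using $G$ to make these constants agree, and translations to make the balls disjoint, we obtain
\begin{equation}\label{eq:cost}
m(\beta_k)\leq\sum_i\cE(b_{i,k})\leq\mu(\hM)+o(1).
\end{equation}

It remains to show that $[w_k]=[u]$. We have
$$w_k=u+\Big(1-\sum_i\chi_i\Big)z_k+f_k\qquad\text{with }\|\nabla f_k\|_{L^4}=o(1).$$
The function $1-\sum_i\chi_i$ vanishes on $S$. Hence \eqref{eq:defect} and \eqref{eq:scale} give $\sup_x\|\nabla w_k\|_{L^4(B_t(x))}\leq\frac23\eps_0+o(1)$. Moreover $\|w_k-u\|_{L^1}=o(1)$, and $t$ does not depend on $r$. By Lemma \ref{lem:class}, $[w_k]=[u]$ for small $r$ and large $k$. The statement follows from \eqref{eq:cost} by a diagonal argument.
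\end{proof}

We only need to extract one bubble. To do so we use Hersch's normalization \cite{he}.

\begin{proposition}\label{prop:bubble}
Let $\beta_k\in\pi_4(N)\smallsetminus\{0\}$ satisfy $m(\beta_k)\to m_\infty<\infty$. Then there is a nonconstant map $v\in C^\infty(\Sp^4,N)$, biharmonic in $\R^4$, such that, along a subsequence,
$$\limsup_{k\to\infty}m(\beta_k-[v])\leq m_\infty-\cE(v).$$
\end{proposition}

\begin{proof}
Choose smooth maps $v_k$ of class $\beta_k$ with $\cE(v_k)-m(\beta_k)\to0$. For $z$ in the open unit ball of $\R^5$, consider the orientation preserving M\"obius transformation of $\Sp^4$ given by
$$T_z(x):=z+\frac{1-|z|^2}{|x+z|^2}(x+z).$$
If $z\to z_0\in\Sp^4$, then $T_z(x)\to z_0$ for every $x\neq-z_0$. So the mean value of $v_k\circ T_z$, as a function of $z$, extends $v_k$ continuously to the closed ball. This extension must leave the $\delta$-neighborhood of $N$, since otherwise its composition with $\Pi$ would show that $\beta_k=0$.

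We may therefore assume that the mean value of $v_k$ lies at distance at least $\delta$ from $N$. A subsequence converges weakly to a map $v$ with the same property, so $v$ is not constant. The remaining assertions follow from Lemma \ref{lem:limit} and Proposition \ref{prop:splitting} for $(\Sp^4,\cE)$.
\end{proof}

\section{The cost of inserting a bubble}\label{sec:gluing}

Let $u\in X_\gamma$ be smooth in a small geodesic ball $B_{3r}$, contained in the interior of $M$ and centered at $x_0$. We use positively oriented normal coordinates in this ball, and set $p:=u(x_0)$ and $A:=Du(x_0)$. Let $v\in C^\infty(\Sp^4,N)$ satisfy $v(\infty)=p$, and let $B$ be its differential at infinity. Fix $\zeta\in C_c^\infty(B_{2r})$ with $\zeta=1$ in $B_r$, and define
$$v_\eps(x):=v(x/\eps),\qquad u\#_\eps v:=\Pi\big(u+\zeta(v_\eps-p)\big).$$
The argument of $\Pi$ is within $O(\sqrt\eps)$ of $v_\eps$ where $|x|\leq\sqrt\eps$, and within $O(\sqrt\eps)$ of $u$ elsewhere. On $\{|x|=\sqrt\eps\}$ both maps are within $O(\sqrt\eps)$ of $p$. Since $u$ is smooth near the region where it is modified, it follows that, for small $\eps$,
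\begin{equation}\label{eq:sum}
u\#_\eps v\in X_\gamma\qquad\text{and}\qquad[u\#_\eps v]=[u]+[v].
\end{equation}

\begin{proposition}\label{prop:expansion}
The following statements hold as $\eps\to0$.
\begin{itemize}
\item[$(i)$] $E(u\#_\eps v)=E(u)+\cE(v)+O(\eps)$.
\item[$(ii)$] If $u$ is biharmonic in $B_{3r}$ and $v$ is biharmonic in $\R^4$, then
$$E(u\#_\eps v)=E(u)+\cE(v)-16\pi^2\langle A,B\rangle\,\eps+O(\eps^2|\log\eps|).$$
\item[$(iii)$] If $u\equiv p$ and $dR$ is the Haar probability measure on $SO(4)$, then
$$\int_{SO(4)}E\big(p\#_\eps(v\circ R)\big)\,dR=\cE(v)-\frac{\pi^2}{3}\Scal_g(x_0)\,|B|^2\,\eps^2|\log\eps|+O(\eps^2).$$
\end{itemize}
\end{proposition}

\begin{proof}
Set
$$w:=u\#_\eps v,\qquad U:=u-p,\qquad V:=\zeta(v_\eps-p),\qquad\phi:=w-u-V,\qquad\rho:=\eps+|x|.$$
By \eqref{eq:tail}, for $j=0,1,2$ we have, in $B_{2r}$,
\begin{equation}\label{eq:UV}
|D^jU|\leq C\rho^{1-j},\qquad|D^jV|\leq C\eps\rho^{-1-j},\qquad|\Delta_0^2v_\eps|\leq C\eps^4\rho^{-8}.
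\end{equation}
In $B_r$ the points $p$, $p+U$ and $p+V$ lie in $N$. Therefore
$$\phi=\Pi(p+U+V)-\Pi(p+U)-\Pi(p+V)+\Pi(p)=\int_0^1\!\!\int_0^1D^2\Pi(p+sU+tV)[U,V]\,ds\,dt$$
there. Outside $B_r$, the functions $V$ and $\phi$ are $O(\eps)$ in $C^4$, and both are supported in $B_{2r}$. Hence
\begin{equation}\label{eq:phi}
|D^j\phi|\leq C\eps\rho^{-j},\qquad j=0,1,2.
\end{equation}

In normal coordinates $g=g_0+h+O(|x|^3)$, where $g_0$ is the Euclidean metric and $h$ is a quadratic polynomial that depends linearly on the curvature tensor at $x_0$. If $|D^jf|\leq C\eps\rho^{-1-j}$ for $j=1,2$, then
\begin{equation}\label{eq:metric}
|\Delta f|^2\sqrt{\det g}=|\Delta_0f|^2+Q_h(f)+O(\eps^2\rho^{-3}),\qquad|Q_h(f)|\leq C\eps^2\rho^{-4},
\end{equation}
where $Q_h(f)$ is the derivative of the left-hand side with respect to the metric, at $g_0$ and in the direction $h$.
\medskip

$(i):$ Since $w-u=V+\phi$ is supported in $B_{2r}$,
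$$E(w)=E(u)+2\int_M\Delta^2u\cdot(w-u)+\int_M|\Delta(V+\phi)|^2.$$
By \eqref{eq:metric}, replacing $g$ by $g_0$ in the last integral produces an error $O(\eps^2|\log\eps|)$. By \eqref{eq:tail} and \eqref{eq:phi},
$$\int|\Delta_0V|^2dx=\cE(v)+O(\eps^2)\qquad\text{and}\qquad\int|\Delta_0\phi|^2dx=O(\eps^2|\log\eps|).$$
Integrating the mixed term by parts, we arrive at
\begin{equation}\label{eq:main}
E(w)=E(u)+\cE(v)+2\int_M\Delta^2u\cdot(w-u)+2\int_{B_r}\Delta_0^2v_\eps\cdot\phi\,dx+O(\eps^2|\log\eps|).
\end{equation}
Both integrals are $O(\eps)$, by \eqref{eq:UV} and \eqref{eq:phi}.
\medskip

$(ii):$ As $\Delta^2u\perp T_uN$ and $w$ takes values in $N$, inequality \eqref{eq:normal} gives
$$|\Delta^2u\cdot(w-u)|\leq C|w-u|^2\leq C\eps^2\rho^{-2}.$$
So the first integral in \eqref{eq:main} is $O(\eps^2)$. In $B_r$ we have $\phi=(w-v_\eps)-U$ and
$$|w-v_\eps|=|\Pi(v_\eps+U)-\Pi(v_\eps)|\leq C|x|.$$
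As $\Delta_0^2v_\eps\perp T_{v_\eps}N$, inequality \eqref{eq:normal} and the expansion $U=Ax+O(|x|^2)$ yield
$$\Delta_0^2v_\eps\cdot\phi=-\Delta_0^2v_\eps\cdot Ax+O(\eps^4\rho^{-6}).$$
Rescaling and using \eqref{eq:moment}, we get
$$\int_{B_r}\Delta_0^2v_\eps\cdot\phi\,dx=-\eps\int_{|y|<r/\eps}\Delta_0^2v\cdot Ay\,dy+O(\eps^2)=-8\pi^2\langle A,B\rangle\,\eps+O(\eps^2).$$
Inserting this in \eqref{eq:main} proves $(ii)$.
\medskip

$(iii):$ The map $p\#_\eps(v\circ R)$ equals $v_\eps\circ R$ in $B_r$, and it is $p+O(\eps)$ in $C^2$ elsewhere. By \eqref{eq:metric}, uniformly in $R$,
$$E\big(p\#_\eps(v\circ R)\big)=\cE(v)+\int_{B_r}Q_{R_*h}(v_\eps)\,dx+O(\eps^2).$$
The $SO(4)$-average of an algebraic curvature tensor is the tensor of constant sectional curvature with the same scalar curvature. Set $\kappa:=\Scal_g(x_0)/12$. In polar coordinates $x=s\theta$, the average $\bar h$ of $R_*h$ is then given by
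$$g_0+\bar h=ds^2+s^2\Big(1-\frac{\kappa s^2}{3}\Big)g_{\Sp^3}.$$
As $Q_h$ is linear in $h$, the average of $Q_{R_*h}(f)$ is
$$Q_{\bar h}(f)=2\kappa\,\Delta_0f\cdot\Big(-s\,\partial_sf+\frac13\Delta_{\Sp^3}f\Big)-\frac{\kappa}{2}s^2|\Delta_0f|^2.$$
For $f=\eps s^{-1}B\theta$ the expression in parentheses vanishes, and $\Delta_0f=-4\eps s^{-3}B\theta$. Hence, by \eqref{eq:tail},
$$Q_{\bar h}(v_\eps)=-8\kappa\,\eps^2s^{-4}|B\theta|^2+O(\eps^3s^{-5})\qquad\text{for }\eps\leq s\leq r.$$
The ball $B_\eps$ contributes $O(\eps^2)$ by \eqref{eq:metric}. Therefore
$$\int_{B_r}Q_{\bar h}(v_\eps)\,dx=-4\pi^2\kappa\,|B|^2\eps^2|\log\eps|+O(\eps^2),$$
which proves $(iii)$.
\end{proof}

\begin{corollary}\label{cor:gain}
Let $u\in X_\gamma$ be smooth in the interior of $M$.
\begin{itemize}
\item[$(i)$] $c([u]+\beta)\leq E(u)+m(\beta)$ for every $\beta\in\pi_4(N)$.
\item[$(ii)$] Let $u$ be biharmonic, and assume that $u$ is not constant or that $(A_2)$ holds. Let $v\in C^\infty(\Sp^4,N)$ be nonconstant and biharmonic in $\R^4$. Then there is $w\in X_\gamma$, smooth in the interior of $M$, such that
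$$[w]=[u]+[v]\qquad\text{and}\qquad E(w)<E(u)+\cE(v).$$
\end{itemize}
\end{corollary}

\begin{proof}
$(i):$ As $G$ acts transitively on $N$, any smooth map of class $\beta$ can be moved, without changing its energy, so that its value at infinity is $u(x_0)$. Now apply \eqref{eq:sum} and Proposition \ref{prop:expansion}$(i)$.

$(ii):$ Rotations of $\Sp^4$ and elements of $G$ preserve $[v]$, $\cE(v)$ and the equation $Pv\perp T_vN$. Since $v$ is not constant, we may therefore assume that $B\neq0$. Once $x_0$ is chosen, we may also assume that $v(\infty)=p=u(x_0)$.

If $u$ is constant, we choose an interior point $x_0$ with $\Scal_g(x_0)>0$. By Proposition \ref{prop:expansion}$(iii)$, the map $w:=p\#_\eps(v\circ R)$ has the required properties for small $\eps$ and some $R\in SO(4)$.

If $u$ is not constant, we choose an interior point $x_0$ where $A\neq0$. For $\tau\in G_p$ and $R\in SO(4)$, the map $\tau\circ v\circ R$ takes the value $p$ at infinity, and its differential there is $\tau BR$. By $(N_2)$, the images of the maps $\tau B$ span $T_pN$. So $A^T\tau B\neq0$ for some $\tau\in G_p$.

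The group $SO(4)$ spans the space of all real $4\times4$ matrices. Indeed, its diagonal elements span the diagonal matrices, and multiplying these by signed permutation matrices of determinant one we obtain every matrix unit. Hence
$$\langle A,\tau BR\rangle=\operatorname{tr}(A^T\tau BR)\neq0$$
for some $R\in SO(4)$. Replacing $R$ by $-R\in SO(4)$ if necessary, we may assume that this number is positive. By Proposition \ref{prop:expansion}$(ii)$, the map $w:=u\#_\eps(\tau\circ v\circ R)$ has the required properties for small $\eps$.
\end{proof}

\section{Minimizers in a prescribed homotopy class}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The class $a$ contains a smooth map that equals $\gamma$ near $\partial M$, so $c(a)<\infty$. Let $u_k\in X_\gamma$ satisfy $[u_k]=a$ and $E(u_k)\to c(a)$. Along a subsequence, $u_k\rightharpoonup u$ weakly in $W^{2,2}$. By Lemma \ref{lem:limit}, $u$ belongs to $X_\gamma$ and is smooth and biharmonic in the interior of $M$. By Proposition \ref{prop:splitting}, along a further subsequence,
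\begin{equation}\label{eq:lower}
a=[u]+\beta_k\qquad\text{and}\qquad m(\beta_k)\to m_\infty\leq c(a)-E(u).
\end{equation}

We claim that $[u]=a$. Suppose not. Then $\beta_k\neq0$ for every $k$, and Proposition \ref{prop:bubble} provides a nonconstant biharmonic bubble $v$ and a subsequence such that
\begin{equation}\label{eq:rest}
\limsup_{k\to\infty}m(\beta_k-[v])\leq m_\infty-\cE(v).
\end{equation}
If $u$ is constant, then $a$ is spherical by \eqref{eq:lower}, so $(A_2)$ holds. Thus Corollary \ref{cor:gain}$(ii)$ applies whether or not $u$ is constant. Let $w$ be the map it provides. Then $a=[w]+(\beta_k-[v])$ for every $k$. From Corollary \ref{cor:gain}$(i)$, \eqref{eq:rest} and \eqref{eq:lower} we obtain
$$c(a)\leq E(w)+m_\infty-\cE(v)<E(u)+m_\infty\leq c(a),$$
which is impossible. This proves the claim.

It follows that $c(a)\leq E(u)\leq\lim E(u_k)=c(a)$. So $u$ is a minimizer and $\Delta u_k\to\Delta u$ strongly in $L^2$. Since $u_k-u\in W_0^{2,2}$ and $u_k\to u$ in $L^2$, we conclude that $u_k\to u$ strongly in $W^{2,2}$.
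\end{proof}

Corollary \ref{cor:closed} is the case $\partial M=\emptyset$, $N=\Sp^k$ and $G=SO(k+1)$.

\begin{proof}[Proof of Theorem \ref{thm:domain}]
$(i):$ No class is spherical, so Theorem \ref{thm:main} applies to all of them. If $N=\Sp^4$, Hopf's theorem says that the relative degree identifies $\cH_\gamma$ with $\mathbb{Z}$.

$(ii):$ The constant map minimizes $E$ in $[p]$, and Theorem \ref{thm:main} covers the classes that are not spherical. Conversely, suppose that $u$ minimizes $E$ in a spherical class $a=[p]+\beta$. Let $\bar u\in W^{2,2}(\Sp^4,N)$ be its extension by $p$. For small $t$ the smooth maps $\Pi(u_t)$ have class $a$. Their extensions by $p$ have class $\beta$ and converge to $\bar u$ in $W^{2,2}(\Sp^4)$, so $[\bar u]=\beta$. By Corollary \ref{cor:gain}$(i)$, applied to the constant map,
$$m(\beta)\leq\cE(\bar u)=E(u)=c([p]+\beta)\leq m(\beta).$$
Thus $\bar u$ minimizes $\cE$ in its class. Applying Lemma \ref{lem:limit} for $(\Sp^4,\cE)$ to the constant sequence $\bar u$, we see that $\bar u$ is smooth and biharmonic in $\R^4$. As it is constant outside $\Omega$, Lemma \ref{lem:regularity} shows that $\bar u\equiv p$. Hence $a=[p]$.
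\end{proof}

\begin{thebibliography}{99}

\bibitem{an} G. Angelsberg, Large solutions for biharmonic maps in four dimensions. \emph{Calc. Var. Partial Differential Equations} 30 (2007).

\bibitem{ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36 (1957).

\bibitem{au} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire. \emph{J. Math. Pures Appl.} 55 (1976).

\bibitem{bpv} P. Bousquet, A. C. Ponce and J. Van Schaftingen, Strong density for higher order Sobolev spaces into compact manifolds. \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{bc} H. Brezis and J.-M. Coron, Large solutions for harmonic maps in two dimensions. \emph{Comm. Math. Phys.} 92 (1983).

\bibitem{bl} H. Brezis and Y. Li, Topology and Sobolev spaces. \emph{J. Funct. Anal.} 183 (2001).

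\bibitem{bn} H. Brezis and L. Nirenberg, Degree theory and BMO. I. Compact manifolds without boundaries. \emph{Selecta Math.} 1 (1995).

\bibitem{cwy} S.-Y. A. Chang, L. Wang and P. C. Yang, A regularity theory of biharmonic maps. \emph{Comm. Pure Appl. Math.} 52 (1999).

\bibitem{co} M. K. Cooper, Critical $O(d)$-equivariant biharmonic maps. arXiv:1309.2330.

\bibitem{dk} F. Duzaar and E. Kuwert, Minimization of conformally invariant energies in homotopy classes. \emph{Calc. Var. Partial Differential Equations} 6 (1998).

\bibitem{ew} J. Eells and J. C. Wood, Restrictions on harmonic maps of surfaces. \emph{Topology} 15 (1976).

\bibitem{gn} A. Gastel and A. J. Nerf, Minimizing sequences for conformally invariant integrals of higher order. \emph{Calc. Var. Partial Differential Equations} 47 (2013).

\bibitem{gz} A. Gastel and F. Zorn, Biharmonic maps of cohomogeneity one between spheres. \emph{J. Math. Anal. Appl.} 387 (2012).

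\bibitem{hjl} W. He, R. Jiang and L. Lin, Existence of polyharmonic maps in critical dimensions. arXiv:1911.00849.

\bibitem{h} F. H\'elein, Regularity of weakly harmonic maps from a surface into a manifold with symmetries. \emph{Manuscripta Math.} 70 (1991).

\bibitem{he} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 270 (1970).

\bibitem{j} J. Jost, The Dirichlet problem for harmonic maps from a surface with boundary onto a $2$-sphere with nonconstant boundary values. \emph{J. Differential Geom.} 19 (1984).

\bibitem{k} E. Kuwert, Minimizing the energy of maps from a surface into a $2$-sphere with prescribed degree and boundary values. \emph{Manuscripta Math.} 83 (1994).

\bibitem{lw} T. Lamm and C. Wang, Boundary regularity for polyharmonic maps in the critical dimension. \emph{Adv. Calc. Var.} 2 (2009).

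\bibitem{le} L. Lemaire, Applications harmoniques de surfaces riemanniennes. \emph{J. Differential Geom.} 13 (1978).

\bibitem{sau} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of $2$-spheres. \emph{Ann. of Math.} 113 (1981).

\bibitem{su} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18 (1983).

\bibitem{t} C. H. Taubes, Path-connected Yang--Mills moduli spaces. \emph{J. Differential Geom.} 19 (1984).

\bibitem{w1} C. Wang, Biharmonic maps from $\R^4$ into a Riemannian manifold. \emph{Math. Z.} 247 (2004).

\bibitem{w2} C. Wang, Heat flow of biharmonic maps in dimensions four and its application. \emph{Pure Appl. Math. Q.} 3 (2007).

\end{thebibliography}

\end{document}
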